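\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ewt}{\mathrm{ewt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dup}{S\!\Join^b\!\!E}

\title{Nearly exponentially many numerical semigroups are Weierstrass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that there are at least $\exp(g^{1-o(1)})$
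Weierstrass semigroups of genus $g$. They are obtained as numerical
duplications $\dup$, where $S$ comes from a curve in a toric variety
and the ideal $E$ records the lattice points of a polytope. It
follows that almost all Weierstrass semigroups have negative expected
dimension. We also prove the same lower bound for almost symmetric
Weierstrass semigroups of any prescribed odd type.
\end{abstract}

\section*{Introduction}

Let $W(g)$ be the number of numerical semigroups of genus $g$ that
occur as the Weierstrass semigroup of a point on a smooth complex
projective curve. The main result of this paper (see Theorem
\ref{main}) is that, for every $c>2$ and all sufficiently large $g$,
$$
W(g)\ \geq\ \exp\Big(g\,e^{-c\sqrt{\log g\,\log\log g}}\Big).
$$
Since there are at most $4^g$ numerical semigroups of genus $g$, this
gives
$$
\lim_{g\to\infty}\frac{\log\log W(g)}{\log g}=1.
$$

The question of which semigroups are Weierstrass goes back to Hurwitz
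\cite{Hu}. Buchweitz \cite{Bu} found the first semigroup that is not,
and Eisenbud and Schreyer \cite{ES} have recently shown that the
smallest such examples have genus $13$. The quantitative side of the
question was taken up by Kaplan and Ye \cite{KY} (see also
\cite[Section 5.5]{Ka}), after Zhai \cite{Z} proved that the number of
all semigroups of genus $g$ is asymptotic to a constant times
$\big(\frac{1+\sqrt5}{2}\big)^g$.

The main general existence theorems rest on a dimension count.
Eisenbud and Harris \cite{EH} and Komeda \cite{Ko2} realized all
primitive semigroups of weight less than $g$. Pflueger \cite{P}
extended this to all semigroups whose effective weight $\ewt(S)$ is
less than $g$; here $3g-2-\ewt(S)$ is the expected dimension of the
locus of pointed curves with semigroup $S$. These theorems produce
$\exp(O(\sqrt g))$ semigroups, and we know of no earlier construction
that produces more. The exponent $1/2$ is a real barrier for this
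approach, because only $\exp(O(\sqrt g))$ semigroups have non-negative
expected dimension (see Lemma \ref{partitions}). Our bound shows that
these semigroups are exceptional even among the Weierstrass ones:
almost all Weierstrass semigroups of genus $g$ have effective weight
at least $g^{2-o(1)}$ (see Corollary \ref{typical}).

Our semigroups are numerical duplications $\dup$, in the sense of
D'Anna and Strazzanti \cite{DS}. Those authors observed that, by a
theorem of Torres \cite{T}, duplication turns a non-Weierstrass
semigroup into new non-Weierstrass semigroups. We use it in the
opposite direction. If $S$ is the semigroup of a pointed curve and $E$
comes from a line bundle on it, then $\dup$ is realized on a double
cover. Double covers are a familiar tool in this subject (see e.g.
\cite{T} and \cite{HKO}); the difficulty is to find many ideals $E$ on
curves of small genus. We do this by showing that the lattice points
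of a polytope, read as the digits of integers, form the vanishing
sequence of a \emph{complete} linear series on a smooth curve. In each
fixed dimension, the genus of the curve is at most a constant times
the volume of the polytope (see Proposition \ref{curve} and Theorem
\ref{realization}).

Two further ingredients are borrowed. The curves are complete
intersections in toric varieties, whose cohomology we compute as in
Khovanskii's work \cite{Kh}; toric varieties were used earlier by
Komeda \cite{Ko1} to realize particular semigroups. The polytopes are
obtained by choosing lattice points on a paraboloid, as in the
counting results of Arnold \cite{A} and of B\'ar\'any and Vershik
\cite{BV}. The idea of combining strict convexity with digit
expansions in a slowly growing dimension is Behrend's \cite{Be}.

It is shown in \cite{DS} that duplication also produces almost
symmetric semigroups of prescribed odd type. We carry this
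construction out on curves, and we deduce that our lower bound holds
for symmetric Weierstrass semigroups and, more generally, for almost
symmetric ones of any odd type up to $g^{1-o(1)}$ (see Theorem
\ref{almost}). We do not decide whether $W(g)$ grows exponentially,
and we prove no new upper bound for it.

\medskip
The paper is organized as follows. Section 1 collects the facts we
need about semigroups, curves and toric varieties. In Section 2 we
realize numerical duplications on double covers (see Proposition
\ref{cover}), and in Section 3 we construct the curve attached to a
polytope. Section 4 contains the proof of the main theorem and its
consequences for a typical Weierstrass semigroup. Section 5 deals with
the almost symmetric case.

\section{Preliminaries}

Our general reference for numerical semigroups is \cite{RG}. A {\it
numerical semigroup} (briefly n.s.) is a submonoid $S$ of $\N$ with
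finite complement; the elements of the complement are the {\it gaps}.
We write $g(S)$ for the number of gaps, $f(S)$ for the largest integer
not in $S$, $m(S)$ for the least positive element of $S$, and $\nu(S)$
for the number of minimal generators. One has $f(S)\leq 2g(S)-1$ and
$\nu(S)\leq m(S)\leq g(S)+1$. If $g(S)\geq1$, every minimal generator
is at most $f(S)+m(S)\leq 3g(S)$. We put $S/k=\{x\in\N:\ kx\in S\}$.

A {\it relative ideal} of $S$ is a non-empty set $E\subseteq\Z$,
bounded below, with $S+E\subseteq E$; it is an {\it ideal} if
$E\subseteq S$. For relative ideals $E$ and $F$ we put
$E-F=\{x\in\Z:\ x+F\subseteq E\}$. We denote by $\widetilde E$ the
translate of $E$ whose largest non-element is $f(S)$. Let
$M=S\setminus\{0\}$, and let $K=\{x\in\Z:\ f(S)-x\notin S\}$ be the
standard canonical ideal. By \cite[Hilfssatz 5]{J},
\begin{equation}\label{jager}
K-E=\{x\in\Z:\ f(S)-x\notin E\}.
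\end{equation}
The {\it type} of $S\neq\N$ is the cardinality of $(M-M)\setminus S$,
and $S$ is {\it almost symmetric} if $K+M\subseteq M$ (see \cite{BF}).
The almost symmetric semigroups of type one are the symmetric ones.

For $A\subseteq\Z$ we write $2\cdot A=\{2a:\ a\in A\}$. Given an ideal
$E$ of $S$ and an odd $b\in S$, the {\it numerical duplication} is the
n.s.
$$
\dup=2\cdot S\cup(2\cdot E+b).
$$
It satisfies $(\dup)/2=S$. We shall use the following result.

\begin{thm}\label{DSthm}
{\rm(\cite[Theorem 3.3 and Proposition 3.8]{DS})} The semigroup $\dup$
is almost symmetric if and only if
$K-(M-M)\subseteq\widetilde E\subseteq K$ and $K-\widetilde E$ is a
numerical semigroup. In this case its type is
$2|K\setminus\widetilde E|+1$.
\end{thm}

The {\it effective weight} $\ewt(S)$ is the number of pairs $(a,x)$,
where $a$ is a minimal generator of $S$ and $x>a$ is a gap. If $S$ has
genus $g$, every component of the locus of pointed curves with
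semigroup $S$ has dimension at least $3g-2-\ewt(S)$
\cite[Theorem 1.2]{P}. We call this number the {\it expected
dimension} of $S$.

\begin{lem}\label{partitions}
For $y\geq0$, at most $(y+1)\exp(\pi\sqrt{2y/3})$ numerical semigroups
of genus $g$ have effective weight at most $y$.
\end{lem}

\begin{proof}
Let $a_1<\dots<a_r$ be the minimal generators smaller than $f(S)$, and
let $k_i$ be the number of gaps larger than $a_i$. Then
$k_1\geq\dots\geq k_r\geq1$ is a partition of $\ewt(S)$. We claim that
this partition and $g$ determine $S$.

Suppose that $x\geq1$ and that $S\cap[0,x-1]$ is known. Then we know
the number $i$ of minimal generators smaller than $x$ and the number
$j$ of gaps that are at least $x$. If $j=0$, or if $x$ is a sum of two
positive elements of $S$, then $x\in S$. Otherwise $x$ is either a
minimal generator smaller than $f(S)$ or a gap. In the first case
$i<r$ and $k_{i+1}=j$; in the second case $i=r$ or $k_{i+1}<j$. So we
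can decide whether $x\in S$, and the claim follows by induction.

To conclude, recall that an integer $s\geq0$ has at most
$\exp(\pi\sqrt{2s/3})$ partitions \cite[Theorem 14.5]{Ap}.
\end{proof}

\medskip
By a {\it curve} we mean a smooth connected projective curve over
$\C$. Fix a curve $X$ of genus $\gamma$ and a point $P\in X$. For a
line bundle $\cL$ on $X$, set
$$
\Gamma(\cL)=\{u\in\Z:\ h^0(\cL(uP))>h^0(\cL((u-1)P))\}.
$$
Thus $u\in\Gamma(\cL)$ exactly when some section of $\cL$ over
$X\setminus\{P\}$ has order $-u$ at $P$. The set $S=\Gamma(\cO_X)$ is
the {\it Weierstrass semigroup} of $(X,P)$, and it has genus $\gamma$.
The {\it vanishing sequence} $A(\cL)$ is the set of orders at $P$ of
the nonzero global sections of $\cL$, so that
$$
A(\cL)=\{a\in\N:\ -a\in\Gamma(\cL)\}.
$$

\begin{lem}\label{gamma}
Let $\cL$ be a line bundle of degree $d$ on $X$. Then:
\begin{description}
\item[(1)] $\Gamma(\cL)$ is a relative ideal of $S$, and
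$\min\Gamma(\cL)\geq-d$;
\item[(2)] $\Gamma(\omega_X)=K+1-f(S)$;
\item[(3)] there is a point $P'\in X$ such that $\Gamma(\cL(-P'))$ is
obtained from $\Gamma(\cL)$ by deleting its least element.
\end{description}
\end{lem}

\begin{proof}
For (1), multiply sections by functions regular on $X\setminus\{P\}$,
and note that a bundle of negative degree has no sections. By
Riemann--Roch, $u\in\Gamma(\omega_X)$ if and only if $1-u\notin S$;
this is (2).

For (3), let $u_0=\min\Gamma(\cL)$, let $s$ span $H^0(\cL(u_0P))$, and
choose $P'\neq P$ with $s(P')\neq0$. For $u\geq u_0$ we have
$h^0(\cL(uP-P'))=h^0(\cL(uP))-1$, while for $u<u_0$ both dimensions
are zero.
\end{proof}

\medskip
Finally, let $Q\subset\R^n$ be an $n$-dimensional lattice polytope.
It defines a normal projective toric variety $Y$ of dimension $n$,
with an ample line bundle $\cH$. The following properties can be found
in \cite[Sections 4.3, 6.1, 8.2, 9.2 and 13.4]{CLS}.
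\begin{description}
\item[(T1)] For $j\geq0$, the space $H^0(Y,\cH^j)$ has a basis
$\chi_j^u$, indexed by $u\in jQ\cap\Z^n$, and
$\chi_j^u\chi_k^v=\chi_{j+k}^{u+v}$. As $v$ runs over the vertices of
$Q$, the open sets $\{\chi_1^v\neq0\}$ cover $Y$. Each of them is the
spectrum of the semigroup ring of the lattice points in the cone
spanned by $Q-v$.
\item[(T2)] For $j<0$ and $i<n$ one has $H^i(Y,\cH^j)=0$
(Batyrev--Borisov vanishing).
\item[(T3)] The self-intersection number of $\cH$ is $n!\,\vol(Q)$,
and the complement of the torus, with its reduced structure, is an
anticanonical divisor.
\end{description}

\section{Weierstrass duplications}

In this section we show that the ideals $\Gamma(\cL)$ give Weierstrass
duplications of every sufficiently large genus. The argument is the
usual description of the functions on a double cover; what we need is
to keep track of the genus.

\begin{prop}\label{cover}
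Let $(X,P)$ be a pointed curve of genus $\gamma$ with Weierstrass
semigroup $S$, and let $\cL$ be a line bundle of degree $d$ on $X$.
For an integer $g\geq5\gamma$, set
$$
E=\Gamma(\cL)+d+2\gamma,\qquad b=2g-8\gamma+1.
$$
Then $E$ is an ideal of $S$, $b\in S$, and $\dup$ is a Weierstrass
semigroup of genus $g$.
\end{prop}

\begin{proof}
By Lemma \ref{gamma}, $E$ is a relative ideal whose elements are at
least $2\gamma$; moreover $b>2\gamma$. Since $S$ contains every
integer $\geq2\gamma$, the first two assertions follow.

Put $\mu=g-2\gamma+1$ and $\cN=\cL^{-1}((\mu+d)P)$, a line bundle of
degree $\mu$. The degree of $\cN^2(-P)$ is $2\mu-1>2\gamma$, so this
bundle has no base points. By Bertini's theorem, it has a section
whose divisor is reduced and does not contain $P$. Adding $P$, we get
a reduced divisor $D\in|\cN^2|$ containing $P$.

Let $\pi:X'\to X$ be the double cover branched along $D$ with
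$\pi_*\cO_{X'}=\cO_X\oplus\cN^{-1}$. It is smooth because $D$ is
reduced, and connected because $D\neq0$. By the Riemann--Hurwitz
formula its genus is $2\gamma-1+\mu=g$.

Let $P'$ be the unique point over $P$. Then
$$
H^0(X'\setminus\{P'\},\cO_{X'})=H^0(X\setminus\{P\},\cO_X)\oplus
H^0(X\setminus\{P\},\cN^{-1}).
$$
The square of a local generator of $\cN^{-1}$ at $P$ is a local
equation of $D$; hence this generator has order one at $P'$. It
follows that an element of order $-u$ at $P$ has a pole of order $2u$
at $P'$ if it lies in the first summand, and of order $2u-1$ if it
lies in the second. These orders have different parity, so no
cancellation can occur between the two summands. Therefore the
semigroup of $(X',P')$ is
$$
2\cdot S\cup\big(2\cdot\Gamma(\cN^{-1})-1\big).
$$
Finally, $\Gamma(\cN^{-1})=\Gamma(\cL)+\mu+d=E+\mu-2\gamma$ and
$2(\mu-2\gamma)-1=b$.
\end{proof}

\begin{rem}\label{odd}
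With the notation of the proposition, let $a=2(g+d-2\gamma)+1$. The
odd elements of $\dup$ are the integers $a+2u$ with
$u\in\Gamma(\cL)$. In particular, those not exceeding $a$ are the
integers $a-2x$ with $x\in A(\cL)$. So the duplication remembers the
vanishing sequence of the complete linear series $|\cL|$.
\end{rem}

\section{The curve attached to a polytope}

We fix the following notation for the whole section. Let $n\geq2$, let
$p_1,\dots,p_n\geq2$ be integers, and put
$$
p=p_1\cdots p_n,\qquad \Pi=[0,p_1-1]\times\dots\times[0,p_n-1].
$$
Let $\lambda_i=p_1\cdots p_{i-1}$ (so $\lambda_1=1$), and define
$\lambda(u)=\sum_i\lambda_iu_i$. The linear form $\lambda$ maps
$\Pi\cap\Z^n$ bijectively onto $\{0,1,\dots,p-1\}$. We say that a
lattice polytope $Q$ {\it fills} $\Pi$ if
$$
Q\subseteq\Pi\subseteq2Q,
$$
where $2Q$ denotes the dilated polytope.

Let $Q$ fill $\Pi$, and let $(Y,\cH)$ be the associated toric variety.
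The origin is a vertex of $Q$, and the cone spanned by $Q$ is the
positive orthant. The edge of $Q$ on the $i$-th axis ends at a nonzero
lattice point, so it contains the unit vector $\mathbf e_i$. By (T1),
the open set $U=\{\chi_1^0\neq0\}$ is the affine space with coordinate
ring $\C[x_1,\dots,x_n]$. We trivialize $\cH$ on $U$ by means of
$\chi_1^0$, so that $\chi_j^u$ becomes the monomial $x^u$. We denote
by $P$ the origin of $U$.

Consider the surjective homomorphism
$$
\rho:\C[x_1,\dots,x_n]\longrightarrow\C[\tau]/(\tau^p),\qquad
x^u\mapsto\tau^{\lambda(u)},
$$
and let $V\subseteq H^0(Y,\cH^3)$ be the space of sections whose
restriction to $U$ lies in $\ker\rho$. Our curve will be cut out by
general elements of $V$.

\begin{lem}\label{base}
The only base point of $V$ is $P$. Moreover, $V$ contains $n-1$
sections whose differentials at $P$ are linearly independent.
\end{lem}

\begin{proof}
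We have $\mathbf e_i\in Q\subseteq3Q$ and
$p_i\mathbf e_i=(p_i-1)\mathbf e_i+\mathbf e_i\in2Q+Q=3Q$. Hence the
polynomials
$$
x_2-x_1^{p_1},\quad\dots,\quad x_n-x_{n-1}^{p_{n-1}},\quad x_n^{p_n}
$$
belong to $V$. Their only common zero in $U$ is $P$, and the first
$n-1$ of them have differentials $dx_2,\dots,dx_n$ at $P$. All the
elements of $V$ vanish at $P$.

Now let $y\in Y\setminus U$, that is, $\chi_1^0(y)=0$. Choose a vertex
$v$ of $Q$ with $\chi_1^v(y)\neq0$. Then $\chi_3^{3v}=(\chi_1^v)^3$
does not vanish at $y$. If $\lambda(3v)\geq p$, this section lies in
$V$ and we are done. Otherwise there is $u\in\Pi\cap\Z^n$ with
$\lambda(u)=\lambda(3v)$, and $\chi_3^{3v}-\chi_3^u\in V$. Since
$u\in\Pi\subseteq2Q$, the section $\chi_3^u=\chi_1^0\chi_2^u$ vanishes
at $y$. Thus $\chi_3^{3v}-\chi_3^u$ does not vanish at $y$.
\end{proof}

\begin{prop}\label{curve}
Let $Q$ be a lattice polytope that fills $\Pi$. Then there are a
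pointed curve $(X,P)$ of genus $\gamma$ and a line bundle $\cL$ of
degree $d$ on $X$ such that:
\begin{description}
\item[(1)] $A(\cL)=\lambda(Q\cap\Z^n)$;
\item[(2)] $d=3^{n-1}n!\,\vol(Q)$;
\item[(3)] $2\gamma-2\leq3(n-1)d$.
\end{description}
\end{prop}

\begin{proof}
Let $X\subset Y$ be the scheme of zeros of $n-1$ general elements of
$V$, and let $\cL=\cH|_X$.

We first check that $X$ is smooth. Since $Y$ is normal, its singular
locus has dimension at most $n-2$. It does not contain $P$, so by
Lemma \ref{base} it contains no base point of $V$; hence it is
disjoint from $X$. By Bertini's theorem \cite[III.10.9 and
III.10.9.2]{Ha}, $X\setminus\{P\}$ is smooth of pure dimension one.
By the second part of Lemma \ref{base}, the same holds at $P$.

Next we compute the sections of $\cO_X$ and $\cL$. The equations of
$X$ form a regular sequence at each of its points, so its ideal sheaf
$\mathcal I$ has the Koszul resolution
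$$
0\to\mathcal K_{n-1}\to\dots\to\mathcal K_1\to\mathcal I\to0,
$$
where $\mathcal K_i$ is a direct sum of copies of $\cH^{-3i}$. Let
$j\in\{0,1\}$. Since $j-3i<0$, (T2) gives
$$
H^{i-1}(Y,\mathcal K_i\otimes\cH^j)=H^i(Y,\mathcal K_i\otimes\cH^j)=0
\qquad(1\leq i\leq n-1).
$$
Splitting the resolution into short exact sequences, we obtain
$H^0(Y,\mathcal I\otimes\cH^j)=H^1(Y,\mathcal I\otimes\cH^j)=0$.
Hence the restriction map
$$
H^0(Y,\cH^j)\longrightarrow H^0(X,\cL^j)
$$
is an isomorphism. For $j=0$ this shows that $X$ is connected. For
$j=1$ it shows that the monomials $x^u$, with $u\in Q\cap\Z^n$, form a
basis of $H^0(X,\cL)$.

The equations of $X$ lie in $\ker\rho$, so $\rho$ induces a surjection
from the discrete valuation ring $\cO_{X,P}$ onto $\C[\tau]/(\tau^p)$.
Therefore an element of $\cO_{X,P}$ whose image is $\tau^k$, with
$k<p$, has order $k$ at $P$. In particular, $x^u$ has order
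$\lambda(u)$ for every $u\in Q\cap\Z^n$. These orders are distinct,
hence every nonzero section of $\cL$ has one of them as its order.
This proves (1).

Point (2) follows from (T3), since $X$ is the intersection of $n-1$
divisors of $|\cH^3|$.

As for (3), the functions $x_1,\dots,x_n$ have finite order at $P$, so
$X$ meets the torus. By (T3), the canonical bundle of the smooth locus
of $Y$ has non-positive degree on $X$. The adjunction formula now
gives $2\gamma-2\leq\deg\cL^{3(n-1)}=3(n-1)d$.
\end{proof}

Combining this proposition with the previous section, we obtain a
large supply of Weierstrass semigroups.

\begin{thm}\label{realization}
Let $Q$ be a lattice polytope that fills $\Pi$, and let
$g\geq3^{n+1}n\cdot n!\,p$ be an integer. Then there are a Weierstrass
semigroup $T=\dup$ of genus $g$ and an odd integer $a$, with
$1\leq a\leq4g+1$, such that
$$
\{x\in T:\ x\text{ odd},\ x\leq a\}=\{a-2\lambda(u):\ u\in Q\cap\Z^n\}.
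$$
\end{thm}

\begin{proof}
Take $X$, $P$ and $\cL$ as in Proposition \ref{curve}. Since
$\vol(Q)\leq p$, we have $9nd\leq g$. Moreover
$\gamma\leq1+\frac32(n-1)d\leq\frac32nd$, so $5\gamma\leq g$.
Proposition \ref{cover} and Remark \ref{odd} give $T$ and
$a=2(g+d-2\gamma)+1$. Finally, $2\gamma\leq g$ and $d\leq g$ imply
$1\leq a\leq4g+1$.
\end{proof}

\begin{ex}
Let $n=2$ and $p_1=p_2=3$, and let $Q$ be the triangle with vertices
$(0,0)$, $(2,0)$ and $(0,2)$. Then $Y=\mathbb P^2$ and $\cH=\cO(2)$.
The curve $X$ is a plane sextic with a flex at $P$, so $\gamma=10$ and
$d=12$. The conics cut out the complete series $|\cL|$, and
$A(\cL)=\{0,1,2,3,4,6\}$. Proposition \ref{cover} applies as soon as
$g\geq50$. For $g=50$ it gives $b=21$ and $a=85$, and the smallest odd
elements of the duplication are $73,77,79,81,83,85$.
\end{ex}

\section{The number of Weierstrass semigroups}

It remains to find many polytopes filling a small box. Fix integers
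$n,q\geq2$ and set
$$
G=\{0,1,\dots,q-1\}^{n-1},\qquad \ell=(n-1)q^2,\qquad
\Pi=[0,2\ell]\times[0,q-1]^{n-1}.
$$
We write the points of $\R^n$ as $(z,v)$ with $v\in\R^{n-1}$, and
$|v|$ denotes the Euclidean norm. For every subset $B\subseteq G$,
define
$$
\Lambda_B=\{(z,v)\in\N\times G:\ z+|v|^2<2\ell\}\ \cup\
\{(2\ell-|v|^2,v):\ v\in B\},
$$
and let $Q_B$ be the convex hull of $\Lambda_B$.

\begin{lem}\label{paraboloid}
The polytope $Q_B$ fills $\Pi$, and $Q_B\cap\Z^n=\Lambda_B$.
\end{lem}

\begin{proof}
Clearly $Q_B\subseteq\Pi$. Every $v\in G$ satisfies $|v|^2<\ell$, so
both $(0,v)$ and $(\ell,v)$ lie in $\Lambda_B$. Hence $Q_B$ contains
$[0,\ell]\times[0,q-1]^{n-1}$, and $\Pi\subseteq2Q_B$.

Let $(z,v)$ be a lattice point of $Q_B$; then $z\in\N$ and $v\in G$.
Write $(z,v)=\sum\theta_i(z_i,v_i)$, with $(z_i,v_i)\in\Lambda_B$,
$\theta_i>0$ and $\sum\theta_i=1$. By convexity,
$$
z+|v|^2\leq\sum\theta_i(z_i+|v_i|^2)\leq2\ell.
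$$
If $z+|v|^2<2\ell$, then $(z,v)\in\Lambda_B$. Otherwise both
inequalities are equalities. By strict convexity of $|v|^2$, the first
one gives $v_i=v$ for all $i$. The second one then gives
$z_i=2\ell-|v|^2=z$, so $(z,v)=(z_i,v_i)\in\Lambda_B$.
\end{proof}

\begin{prop}\label{count}
Let $n,q\geq2$ and set $c_n=2\cdot3^{n+1}n^2\,n!$. For every
$g\geq c_nq^{n+1}$ we have
$$
W(g)\geq\frac{2^{\,q^{n-1}}}{2g+1}.
$$
\end{prop}

\begin{proof}
The box $\Pi$ has $p_1=2\ell+1$ and $p_2=\dots=p_n=q$; hence
$p=(2\ell+1)q^{n-1}\leq2nq^{n+1}$. So Theorem \ref{realization}
applies to each $Q_B$ and gives a pair $(T_B,a_B)$, where $T_B$ is a
Weierstrass semigroup of genus $g$. This pair determines the set
$\lambda(Q_B\cap\Z^n)$. By Lemma \ref{paraboloid} and the injectivity
of $\lambda$ on $\Pi\cap\Z^n$, it determines $\Lambda_B$, and
therefore $B$. There are $2^{\,q^{n-1}}$ choices for $B$ and at most
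$2g+1$ values for $a_B$.
\end{proof}

For fixed $n$, this shows that $\log W(g)$ is at least a positive
constant times $g^{(n-1)/(n+1)}$ when $g$ is large; the exponent
exceeds $1/2$ as soon as $n\geq4$. To prove the main theorem we let
$n$ grow with $g$. From now on we put
$$
\eta(g)=\sqrt{\log g\,\log\log g}.
$$

\begin{thm}\label{main}
Let $c>2$. For all sufficiently large $g$,
$$
W(g)\geq\exp\big(g\,e^{-c\,\eta(g)}\big).
$$
In particular, $\log\log W(g)/\log g$ tends to $1$.
\end{thm}

\begin{proof}
Write $\eta=\eta(g)$, and choose
$$
n=\left\lfloor2\sqrt{\frac{\log g}{\log\log g}}\right\rfloor,\qquad
q=\left\lfloor(g/c_n)^{1/(n+1)}\right\rfloor.
$$
As $g\to\infty$ we have $n=o(\eta)$ and
$\log n=(\frac12+o(1))\log\log g$. Hence
$$
\log c_n=n\log n+O(n)=(1+o(1))\,\eta,
$$
$$
\frac{\log g-\log c_n}{n+1}=\Big(\frac12+o(1)\Big)\eta.
$$
In particular $n,q\geq2$ for large $g$, and
$\log q=(\frac12+o(1))\eta$. By the choice of $q$,
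$$
c_nq^{n+1}\leq g\leq c_n(2q)^{n+1}.
$$
The second inequality gives
$$
\log q^{n-1}\geq\log g-\log c_n-(n+1)\log2-2\log q
=\log g-(2+o(1))\,\eta.
$$
The first one allows us to apply Proposition \ref{count}, and we get
$$
\log W(g)\geq g\,e^{-(2+o(1))\eta}\log2-\log(2g+1).
$$
For large $g$ the right-hand side exceeds $g\,e^{-c\eta}$.

The last assertion follows because $\eta(g)=o(\log g)$ and
$W(g)\leq4^g$, the gaps of a n.s. of genus $g$ being smaller than
$2g$.
\end{proof}

Although the theorem is proved by exhibiting special semigroups, it
gives information about almost all Weierstrass semigroups.

\begin{cor}\label{typical}
Let $c>2$. Among the Weierstrass semigroups $S$ of genus $g$, the
proportion of those satisfying both
$$
\ewt(S)>g^2e^{-2c\,\eta(g)}\qquad\text{and}\qquad
\nu(S)>g\,e^{-c\,\eta(g)}
$$
tends to $1$ as $g\to\infty$. In particular, almost all Weierstrass
semigroups have negative expected dimension.
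\end{cor}

\begin{proof}
Put $y=g\,e^{-c\eta(g)}$. By Lemma \ref{partitions}, at most
$(y^2+1)e^{3y}$ semigroups of genus $g$ have effective weight at most
$y^2$. Since minimal generators do not exceed $3g$, at most $(3g)^y$
of them have $\nu(S)\leq y$. Both numbers are $\exp(O(y\log g))$.

Now choose $c'$ with $2<c'<c$. By Theorem \ref{main},
$\log W(g)\geq y\,e^{(c-c')\eta(g)}$ for large $g$, and
$e^{(c-c')\eta(g)}/\log g\to\infty$. Hence both numbers are $o(W(g))$.
Finally, $y^2>3g-2$ for large $g$.
\end{proof}

\section{Almost symmetric Weierstrass semigroups}

We now use Theorem \ref{DSthm} to transfer our bound to almost
symmetric semigroups. We need two lemmas: the first produces the
almost symmetric duplication, and the second provides semigroups to
which the first applies.

\begin{lem}\label{dual}
Let $S$ be a Weierstrass semigroup of genus $\gamma\geq1$, and let
$0\leq j\leq\gamma$. Assume that the $j$ largest gaps of $S$ belong to
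$M-M$. Then, for every $g\geq5\gamma$, there is an almost symmetric
Weierstrass semigroup $T$ of genus $g$ and type $2j+1$ with $T/2=S$.
\end{lem}

\begin{proof}
Let $f=f(S)$, and let $S'$ be the union of $S$ and its $j$ largest
gaps. Adjoining the largest gap to a n.s. gives a n.s., so $S'$ is a
n.s.; by hypothesis, $S\subseteq S'\subseteq M-M$. By \eqref{jager},
the relative ideal $F=K-S'$ is obtained from $K$ by deleting its $j$
smallest elements, and its largest non-element is $f$. The same
formula gives
$$
K-(M-M)\subseteq F\subseteq K\qquad\text{and}\qquad K-F=S'.
$$

Let $(X,P)$ be a pointed curve with semigroup $S$. Starting from
$\omega_X$ and applying Lemma \ref{gamma}(3) $j$ times, we find a line
bundle $\cL$ such that, by Lemma \ref{gamma}(2), $\Gamma(\cL)=F+1-f$.
Proposition \ref{cover} then gives a Weierstrass semigroup $T=\dup$ of
genus $g$ with $\widetilde E=F$. By Theorem \ref{DSthm}, $T$ is almost
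symmetric of type $2|K\setminus F|+1=2j+1$.
\end{proof}

\begin{lem}\label{top}
Let $S_0$ be a Weierstrass semigroup of genus $\gamma_0\geq1$. Then
there is a Weierstrass semigroup $S$ of genus $5\gamma_0$, with
$S/2=S_0$, whose $m(S_0)$ largest gaps belong to $M-M$, where
$M=S\setminus\{0\}$.
\end{lem}

\begin{proof}
On a pointed curve with semigroup $S_0$, choose a general line bundle
$\cL$ of degree $\gamma_0-1$. It has $h^0(\cL)=h^1(\cL)=0$, so
$\Gamma(\cL)$ is the set of positive integers. Proposition
\ref{cover}, with $g=5\gamma_0$, shows that
$$
S=2\cdot S_0\cup\{x\in\N:\ x\text{ odd},\ x\geq8\gamma_0+1\}
$$
is a Weierstrass semigroup of genus $5\gamma_0$.

We have $f(S)=8\gamma_0-1$ and $m(S)=2m(S_0)$. The $m(S_0)$ odd
integers $f(S)-2i$, with $0\leq i<m(S_0)$, are positive, hence they
are gaps, and they all exceed $f(S)-m(S)$. So the $m(S_0)$ largest
gaps also exceed $f(S)-m(S)$. Adding an element of $M$ to any of them
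gives an integer larger than $f(S)$, which lies in $M$.
\end{proof}

\begin{thm}\label{almost}
Let $c>2$. For all sufficiently large $g$, and for every odd $t$ with
$1\leq t\leq g\,e^{-c\,\eta(g)}$, there are at least
$\exp(g\,e^{-c\,\eta(g)})$ almost symmetric Weierstrass semigroups of
genus $g$ and type $t$. In particular, this bound holds for symmetric
Weierstrass semigroups.
\end{thm}

\begin{proof}
Write $t=2j+1$ and $\gamma_0=\lfloor g/25\rfloor$. Choose $c'$ with
$2<c'<c$, and put $y=\gamma_0\,e^{-c'\eta(\gamma_0)}$. For large $g$
we have $y\geq g\,e^{-c\eta(g)}+1$.

By Theorem \ref{main} and Corollary \ref{typical}, for large $g$ there
are at least $\frac12e^y$ Weierstrass semigroups $S_0$ of genus
$\gamma_0$ with $m(S_0)\geq\nu(S_0)>y>j$. Apply Lemma \ref{top} and
then Lemma \ref{dual} to each of them. Since $g\geq25\gamma_0$, we
obtain an almost symmetric Weierstrass semigroup $T$ of genus $g$ and
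type $t$, with $T/4=S_0$. Distinct semigroups $S_0$ give distinct
semigroups $T$, and $\frac12e^y\geq\exp(g\,e^{-c\eta(g)})$.
\end{proof}

\end{document}
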